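\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Lm}{Lemma}[section]
\newtheorem{Rm}{Remark}[section]
\newtheorem{Ope}{Open Problem}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\def\R{\mathbb R}\def\Z{\mathbb Z}\def\B{\mathbb B}\def\S{\mathbb S}
\def\E{\mathcal E}\def\F{\mathcal F}\def\cC{\mathcal C}\def\cN{\mathcal N}\def\cR{\mathcal R}
\def\ep{\varepsilon}\def\la{\lambda}\def\om{\omega}\def\Om{\Omega}\def\p{\partial}
\def\ov{\overline}\def\bk{{\bf k}}\def\dw{\,\dot\wedge\,}

\begin{document}
\title{Monopoles and Minimal Connections in the Large Mass Limit\\ of the Coulomb-Yang-Mills-Higgs Energy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract :} {\it We compute the large mass $\Gamma$-limit of Rivi\`ere's Coulomb-Yang-Mills-Higgs Lagrangian on the 3-ball, for all positive coupling constants and every unit Higgs boundary datum in $H^{1/2}$. It is the sum of a Dirichlet energy, of the length of a minimal connection and of the masses of finitely many monopoles. Minimal connections may end freely on the boundary. For this reason the Brezis-Coron-Lieb relaxed energy is in general not the limit, contrary to what has been stated. We recover it by prescribing the tangential part of the gauge field as well, and we find the optimal range of couplings for which this holds. For small coupling we prove Rivi\`ere's prediction that minimizers converge to minimizing harmonic maps without line concentration.}

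\section{Introduction}

Let $\B$ be the open unit ball of $\R^3$. A smooth map $\phi:\p\B\to\S^2$ of degree zero has smooth extensions, but the Dirichlet energy need not select any of them. Its minimizers in $W^{1,2}_\phi:=\{u\in W^{1,2}(\B,\S^2)\,;\,u=\phi\mbox{ on }\p\B\}$ are smooth away from finitely many points \cite{SU1,SU2}, each of degree $\pm1$ \cite{BCL}. R.~Hardt and F.H.~Lin \cite{HL1} found data for which smooth extensions cost a definite amount more. The price of smoothness was identified in \cite{BCL,BBC,GMS}: the infimum of $\frac18\int|du|^2$ over extensions in $C^1(\ov\B,\S^2)$ equals
\be\label{relax}
\min_{u\in W^{1,2}_\phi}\ \frac18\int_\B|du|^2+\pi L_\phi(u),\qquad L_\phi(u):=\sup_{\|d\xi\|_\infty\le1}\langle J(u),\xi\rangle ,
\ee
where, $\om$ being the area form of $\S^2$,
\be\label{J}
\langle J(u),\xi\rangle:=\frac1{4\pi}\Big(\int_{\p\B}\xi\,\phi^*\om-\int_\B d\xi\wedge u^*\om\Big).
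\ee
For the attainment of this infimum see the recent preprint \cite{TZZ}, which we shall not use.

The relaxed energy in (\ref{relax}) is non local, and one would like to reach it as a limit of local Lagrangians (see for instance \cite{GHY}). T.~Rivi\`ere \cite{Riv} proposed to do so with a Higgs field $u$ and a connection form $A$, both with values in $\mathfrak{su}(2)=\Im m\,\mathbb H$. Write $d_Au=du+[A,u]$, $F_A=dA+A\wedge A$ and
\[
e_\ep(u,A):=\frac12\Big(\frac{|d_Au|^2}\ep+\ep|F_A|^2+\frac\la{2\ep^3}(1-|u|^2)^2\Big).
\]
His {\it Coulomb-Yang-Mills-Higgs} Lagrangian is\footnote{This is the normalisation of \cite[Section 2]{Riv}. The formula in the introduction of \cite{Riv} amounts to doubling $\mu$.}
\[
CYMH^{\la,\mu}_\ep(u,A):=\frac12\int_\B|A|^2+\mu\int_\B e_\ep(u,A).
\]
As in \cite{Riv}, for a ball $\Om$ we let $\E(\Om)$ be the set of pairs with $u\in W^{1,3/2}(\Om)$ and $A,d_Au,F_A\in L^2(\Om)$, such that near each point of $\Om$ some $W^{1,2}$ change of gauge makes $A$ of class $W^{1,2}$. The pairs of $\E(\B)$ with $u=\phi$ on $\p\B$ form the set $\E_\phi$.

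Theorem 1.1 of \cite{Riv} states that $\min_{\E_\phi}CYMH^{\la,\mu}_\ep$ tends to (\ref{relax}) as $\ep\to0$, provided $\phi$ is $C^2$ of degree zero, $1\le\la\le\mu$, and $\la\mu$ exceeds a constant depending on $\phi$. Remark 1.3 there predicts that Dirichlet minimizers appear instead for small $\mu$, and Open Problem 2 asks for the $\Gamma$-limit. In the present work we determine the limit for all fixed $\la,\mu$ and all $\phi$. We first observe that the statement just quoted needs a correction.

\begin{Prop}\label{pr-ex}{\bf [Escape through the boundary]}
For small $r>0$ there exist $\phi_r\in C^\infty(\p\B,\S^2)$ of degree zero such that (\ref{relax}) is at least $2\pi(1-r^2)$, whereas
\[
\inf_{\E_{\phi_r}}CYMH^{\la,\mu}_\ep\le C\,r\qquad\mbox{for all }\ep,\la,\mu,
\]
with $C$ universal.\hfill$\Box$
\end{Prop}

The reason is that $\E_\phi$ puts no condition on $A$, so magnetic flux can leave the ball. We therefore treat two problems in parallel. For an $\S^2$-valued map $u$ and a real 1-form $\eta$ put
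\[
A(u,\eta):=-\tfrac14[u,du]+\tfrac12\,\eta\,u .
\]
Each problem has a class $\cC$ of configurations, a class $X$ of test functions and a class $\cN$ of charges.
\begin{itemize}
\item[{\bf (F)}] {\it Free gauge field}, the problem of \cite{Riv}. Here $\phi\in H^{1/2}(\p\B,\S^2)$ and $\cC=\E_\phi$. The set $X$ consists of the 1-Lipschitz functions vanishing on $\p\B$, so the boundary term in (\ref{J}) is absent. The set $\cN$ consists of the finite sums $\nu=\sum n_i\delta_{a_i}$ with $n_i\in\Z$ and distinct $a_i\in\B$.
\item[{\bf (D)}] {\it Dirichlet condition on the gauge field.} Here $\phi:\p\B\to\S^2$ is Lipschitz, of any degree. With $\Phi(x)=\phi(x/|x|)$, the class $\cC$ consists of the pairs whose extension by $(\Phi,A(\Phi,0))$ lies in $\E(\B_2)$. This is the weak form of $u=\phi$, $\iota_{\p\B}^*A=-\frac14[\phi,d\phi]$. The set $X$ consists of all 1-Lipschitz functions, and $\cN$ of the sums as above with $a_i\in\ov\B$ and $\sum n_i=\deg\phi$.
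\end{itemize}
The length of a minimal connection between the singularities of $u$ and $\nu$ is
\[
L(u,\nu):=\sup_{\xi\in X}\langle J(u)-\nu,\xi\rangle .
\]
The {\it charge density} and the {\it mass} of the charge $n\in\Z$ are
\[
q(u,A):=-\frac1{2\pi}\,d_Au\dw F_A,\qquad m_\la(n):=\inf\Big\{\int_{\R^3}e_1(u,A)\ ;\ \int_{\R^3}q(u,A)=n\Big\},
\]
the infimum being over pairs which lie in $\E(\B_R)$ for every $R$. Finally we set $M_\la(\nu):=\sum m_\la(n_i)$ and
\[
\F^{\la,\mu}(u,\nu):=\frac18\int_\B|du|^2+\pi L(u,\nu)+\mu\,M_\la(\nu).
\]
We say that $(u_k,A_k)$ {\it converges} to $(u,\eta,\nu)\in W^{1,2}_\phi\times L^2\times\cN$ if $u_k\to u$ in $L^2$, $A_k\rightharpoonup A(u,\eta)$ in $L^2$, and $\int_\B\xi\,q(u_k,A_k)\to\langle\nu,\xi\rangle$ for all $\xi\in X$. Given $\ep_k\to0$, a sequence in $\cC$ is {\it almost minimizing} if its energy exceeds $\inf_\cC CYMH^{\la,\mu}_{\ep_k}$ by $o(1)$. Our main result is the following.

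\begin{Th}\label{th-gam}{\bf [The $\Gamma$-limit]}
Let $\la>0$ and $\mu>0$. In both problems (F) and (D) the following holds.
\begin{itemize}
\item[i)] If $\ep_k\to0$ and $(u_k,A_k)\in\cC$ has bounded $CYMH^{\la,\mu}_{\ep_k}$ energy, then a subsequence converges to some $(u,\eta,\nu)$, and along it
\begin{align}
\liminf\frac12\int_\B|A_k|^2&\ge\frac18\int_\B\big(|du|^2+|\eta|^2\big)+\pi L(u,\nu),\label{inf1}\\
\liminf\int_\B e_{\ep_k}(u_k,A_k)&\ge M_\la(\nu).\label{inf2}
\end{align}
\item[ii)] Every $(u,\eta,\nu)$ is the limit of a family $(u_\ep,A_\ep)\in\cC$ whose energy tends to $\F^{\la,\mu}(u,\nu)+\frac18\int_\B|\eta|^2$.
\item[iii)] There holds
\be\label{limit}
\lim_{\ep\to0}\ \inf_\cC CYMH^{\la,\mu}_\ep=\min_{W^{1,2}_\phi\times\cN}\F^{\la,\mu}.
\ee
If an almost minimizing sequence converges to $(u,\eta,\nu)$, then $\eta=0$, the pair $(u,\nu)$ minimizes $\F^{\la,\mu}$, the integrals in (\ref{inf1}) and (\ref{inf2}) converge to the right-hand sides, and $e_{\ep_k}(u_k,A_k)\rightharpoonup\sum m_\la(n_i)\delta_{a_i}$ as measures on $\ov\B$.\hfill$\Box$
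\end{itemize}
\end{Th}

The next two theorems describe the two ends of the range of $\mu$.

\begin{Th}\label{th-large}{\bf [The threshold for clearing out monopoles]}
For $\la>0$ let $\mu_*(\la):=\sup_{n\ge1}\pi n/m_\la(n)$. Then $\frac14<\mu_*(\la)\le\frac12$. Consider either (F), or (D) with $\deg\phi=0$.
\begin{itemize}
\item[i)] If $\mu\ge\mu_*(\la)$, in particular if $\mu\ge\frac12$, then
\be\label{large}
\lim_{\ep\to0}\ \inf_\cC CYMH^{\la,\mu}_\ep=\min_{u\in W^{1,2}_\phi}\ \frac18\int_\B|du|^2+\pi L(u,0).
\ee
In (D) this is the relaxed minimum (\ref{relax}). If $\mu>\mu_*(\la)$, then $\int_\B e_{\ep_k}\to0$ along almost minimizing sequences.
\item[ii)] If $0<\mu<\mu_*(\la)$, then (\ref{large}) fails in (D) for some smooth $\phi$ of degree zero.\hfill$\Box$
\end{itemize}
\end{Th}

Thus the formula of \cite{Riv} is true for (D). For (F) it becomes true once minimal connections are allowed to end on $\p\B$. In both cases the threshold is independent of $\phi$ and $\la>0$ is arbitrary.

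\begin{Th}\label{th-small}{\bf [Small coupling]}
Consider (F) with $\phi\in W^{1,2}(\p\B,\S^2)$, or (D) with $\phi\in C^3$. Let $E_\phi:=\min_{W^{1,2}_\phi}\frac18\int|du|^2$, and let $N_\phi$ be the least number of singular points of a map achieving $E_\phi$. There exists $\mu_0(\phi)>0$ such that, for all $\la>0$ and $0<\mu<\mu_0(\phi)$,
\[
\lim_{\ep\to0}\ \inf_\cC CYMH^{\la,\mu}_\ep=E_\phi+\mu\,m_\la(1)\,N_\phi .
\]
If an almost minimizing sequence converges to $(u,0,\nu)$, then $u$ achieves $E_\phi$ and has exactly $N_\phi$ singular points, $\nu=J(u)$, and $A_k\to-\frac14[u,du]$ strongly in $L^2(\B)$.\hfill$\Box$
\end{Th}

Strong convergence excludes line concentration, so this proves the prediction of \cite[Remark 1.3]{Riv}. In the remaining case $\la=0$ the limit is completely explicit.

\begin{Th}\label{th-bps}{\bf [Vanishing potential]}
For every $\mu>0$, in both (F) and (D),
\[
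\lim_{\ep\to0}\ \inf_\cC CYMH^{0,\mu}_\ep=\min_{u\in W^{1,2}_\phi}\ \frac18\int_\B|du|^2+\pi L^\mu(u),
\]
where $L^\mu(u):=\sup\{\langle J(u),\xi\rangle\,;\,\xi\in X,\ |\xi|\le2\mu\}$.\hfill$\Box$
\end{Th}

Apart from \cite{Riv}, the closest work is that of D.~Parise, A.~Pigati and D.~Stern \cite{PPS}. They prove, in all dimensions, the quantization of the limit of $q$ and the $\Gamma$-convergence of the gauge invariant energy when the potential is asymptotically negligible, so that the cost of a monopole is given by the Bogomolny bound. They also prescribe the tangential part of $A$ in their boundary value problem. Critical points of the gauge invariant energy with $\la>0$ are studied by D.R.~Cheng, D.~Fadel and L.~Lara \cite{CFL}. Neither work contains the term $\int|A|^2$, which produces the Dirichlet energy and the minimal connection.

Our proofs use neither the Euler-Lagrange equations of $CYMH$ nor the regularity theory of \cite{Riv}. Inequality (\ref{inf1}) is the semicontinuity argument of \cite{BBC}, with $2u\cdot(A\wedge A)$ in place of $u^*\om$. This form remains meaningful where $u$ vanishes. Inequality (\ref{inf2}) rests on an extension lemma which completes a configuration on a ball into one on $\R^3$. The upper bound uses the dipoles of \cite{BCL,Be}. In (F) it also uses the fact that the boundary value of $u$ can be corrected by a small change of gauge, whatever the degrees. We prove this by applying the averaged projections of \cite{HL2,HKL} at infinitely many scales.

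\medskip
\noindent{\bf Open Questions.} Two points are not settled here.

\begin{Ope} Is $m_\la(n)=|n|\,m_\la(1)$ for $\la>0$? This is suggested by the repulsion of monopoles (see \cite{Su}). We only prove $2\pi|n|\le m_\la(n)\le|n|\,m_\la(1)$.\hfill$\Box$
\end{Ope}
\begin{Ope} We prove the optimality of $\mu_*(\la)$ for (D). What is the least $\mu$ such that (\ref{large}) holds in (F) for all $\phi$?\hfill$\Box$
\end{Ope}

\noindent{\bf Organisation of the paper.} Section 2 collects identities and approximation results. Section 3 studies $m_\la$. Theorem \ref{th-gam} is proved in Section 4, and the other results above in Section 5. The appendix constructs the boundary change of gauge.

\section{Preliminaries}

\subsection{Fundamental Identities}

We have $[a,b]=2\,a\times b$ and $(A\wedge A)(Y,Z)=[A(Y),A(Z)]$. The symbol $\dw$ combines the wedge product and the scalar product. We identify 3-forms with functions and with measures, and $|\nu|$ denotes the total mass of $\nu$.

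A change of gauge $(u^g,A^g)=(g^{-1}ug,\,g^{-1}Ag+g^{-1}dg)$ with $g\in W^{1,2}(\Om,\S^3)$ preserves $\E(\Om)$, $e_\ep$ and $q$. Pulling a pair back by $x\mapsto(x-a)/\ep$ carries the measures $e_1$ and $q$ to $e_\ep$ and $q$, and multiplies $\int|A|^2$ by $\ep$. The Bogomolny inequality (see \cite{JT}) reads
\be\label{bog}
2\pi|q(u,A)|\le|d_Au|\,|F_A|\le e_\ep(u,A).
\ee
Let $\Pi u:=u/\max(1,|u|)$. Then $|d_A\Pi u|\le|d_Au|$. Hence $e_\ep(\Pi u,A)\le e_\ep(u,A)$, the map $\Pi u$ is in $W^{1,2}$, and this truncation preserves $\cC$.

\begin{Lm}\label{lm-id}
If $(u,A)\in\E(\Om)$, then $2\pi q=-d(u\cdot F_A)$ in $\mathcal D'(\Om)$. If moreover $u$ is bounded, then
\begin{align}
u\cdot F_A&=d(u\cdot A)-d_Au\dw A-u\cdot(A\wedge A),\label{uF}\\
2\pi q&=d\big(u\cdot(A\wedge A)+d_Au\dw A\big).\label{qid}
\end{align}
\end{Lm}
\noindent{\bf Proof of Lemma \ref{lm-id}.} The first identity is local and gauge invariant, so we may assume $A\in W^{1,2}$. The Kato and Sobolev inequalities give $u\in L^6$, hence $u\in W^{1,2}$. For smooth pairs the identity follows from $d_AF_A=0$, and it passes to limits in $W^{1,2}\times W^{1,2}$.

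Let $u$ be bounded. In the original gauge $u\in W^{1,2}\cap L^\infty$, $A\in L^2$ and $dA\in L^1$. Mollifying $A$ gives $u\cdot dA=d(u\cdot A)-du\dw A$. Since $[A,u]\dw A=-2u\cdot(A\wedge A)$, we have $du\dw A=d_Au\dw A+2u\cdot(A\wedge A)$. This gives (\ref{uF}), and (\ref{qid}) follows by applying $d$.\hfill$\Box$

\medskip
In particular, for $\la>0$,
\be\label{trunc}
q(\Pi u,A)-q(u,A)=d\beta,\qquad|\beta|\le\big|1-|u|^2\big|\,|F_A|\le C_\la\,\ep\,e_\ep(u,A).
\ee

Let $u$ be $\S^2$-valued. Then $d_Au=0$ if and only if $A=A(u,\eta)$ with $\eta=2u\cdot A$, and in this case
\be\label{abel}
|A|^2=\tfrac14(|du|^2+|\eta|^2),\qquad u\cdot(A\wedge A)=\tfrac12u^*\om .
\ee
Suppose in addition that $u$ is locally Lipschitz and $\eta$ is smooth. Then $A$ and $dA$ are locally bounded. On compact convex sets we can write $u=\gamma\,\bk\,\gamma^{-1}$ with $\gamma$ Lipschitz into $\S^3$. Then $A^\gamma=\alpha\,\bk$, with $\alpha$ and $d\alpha$ bounded. By Hodge decomposition $\alpha+df\in W^{1,2}_{loc}$ for some $f\in W^{1,2}_{loc}$, and the gauge $\gamma e^{f\bk}$ shows that $(u,A)$ is locally in $\E$. The curvature is parallel to $u$, so (\ref{uF}) gives, as in \cite{Riv},
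\be\label{abel2}
F_A=\tfrac12(d\eta-u^*\om)\,u,\qquad q=0,\qquad e_\ep=\tfrac\ep8|d\eta-u^*\om|^2 .
\ee
If a pair on $\R^3$ has this form outside a ball, then by Lemma \ref{lm-id} its total charge $\int q$ is the degree of $u$ on large spheres.

\subsection{Approximation by Smooth Pairs}

The following is a standard patching argument (compare \cite{Uh} and \cite[Section 2]{Riv}). For $|b|<1$ we denote by $\pi_b$ the retraction of the closed unit ball minus $b$ onto the unit sphere, along the rays issued from $b$.

\begin{Lm}\label{lm-smooth}
Let $(u,A)\in\E(\Om)$ with $|u|\le1$, let $K\subset\Om$ be compact and fix $\ep$. There are smooth pairs $(u_l,A_l)$ near $K$, with $|u_l|\le1$, whose densities $e_\ep$ and $q$ converge in $L^1(K)$ to those of $(u,A)$.
\end{Lm}
\noindent{\bf Proof of Lemma \ref{lm-smooth}.} It suffices to find one gauge $g$ near $K$ with $A^g\in W^{1,2}$, and then to mollify $(u^g,A^g)$. By induction on a finite cover, it is enough to treat $K=K_1\cup K_2$ when such gauges $g_i$ exist on open sets $U_i\supset K_i$.

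On $U_1\cap U_2$ the map $h=g_2^{-1}g_1$ solves $dh=hA^{g_1}-A^{g_2}h$, so it is in $W^{2,2}_{loc}$. Take open sets $K_i\subset V_i\Subset U_i$ and a cut-off $\chi\in C^\infty_c(U_1\cap U_2,[0,1])$ equal to 1 on $V_1\cap V_2$. The image of $\chi h\in W^{1,6}(\R^3,\R^4)$ is compact, and it has measure zero by Morrey's inequality. Choose $|b|<1$ outside it. Then $\pi_b(\chi h)\in W^{2,2}_{loc}(\R^3,\S^3)$ equals $h$ on $V_1\cap V_2$. Take $g=g_1$ on $V_1$ and $g=g_2\,\pi_b(\chi h)$ on $V_2$.\hfill$\Box$

\subsection{Sphere Valued Maps and Minimal Connections}

We recall the projection lemma of \cite[Section 6]{HL2} and \cite{HKL}.

\begin{Lm}\label{lm-proj}
Let $m\in\{2,3\}$ and let $h\in W^{1,2}(\B,\R^{m+1})$ have its trace in $\S^m$. There exists $g\in W^{1,2}(\B,\S^m)$ with the same trace and $\|dg\|_{L^2}\le C\|dh\|_{L^2}$.\hfill$\Box$
\end{Lm}

In particular $W^{1,2}_\phi\ne\emptyset$ for every $\phi\in H^{1/2}(\p\B,\S^2)$. Let $\cR$ be the set of maps in $W^{1,2}(\B,\S^2)$ which are locally Lipschitz on $\ov\B$ minus a finite subset of $\B$. For $v\in\cR$, Stokes' theorem gives $J(v)=\sum_a\deg(v,a)\,\delta_a$. The next lemma is the density theorem of \cite{BZ}. We recall its proof in order to cover Lipschitz data.

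\begin{Lm}\label{lm-dens}
Every $u\in W^{1,2}(\B,\S^2)$ is a strong limit of maps $v_l\in\cR$. If the trace $\phi$ of $u$ is Lipschitz, one can take $v_l=\phi$ on $\p\B$.
\end{Lm}
\noindent{\bf Proof of Lemma \ref{lm-dens}.} For the first statement take $w_l\in C^\infty(\ov\B,\R^3)$ with $|w_l|\le1$ and $w_l\to u$ in $W^{1,2}$. For the second, extend $u$ by $\Phi$ and contract slightly, so that $u=\Phi$ near $\p\B$. Mollifying away from $\p\B$ then gives Lipschitz maps $w_l\to u$ with trace $\phi$ and $|w_l|\le1$, which are smooth near $G_l:=\{|w_l|\le1/2\}$.

We have $|D\pi_b(y)|\le C/|y-b|$ for $|b|<1/4$. By Fubini's and Sard's theorems there is a regular value $b_l\notin w_l(\p\B)$ with $|b_l|<1/4$ such that $v_l=\pi_{b_l}\circ w_l$ satisfies $\int_{G_l}|dv_l|^2\le C\int_{G_l}|dw_l|^2$. This tends to 0 since $|G_l|\to0$. Outside $G_l$ we have $dv_l-du=D\pi_{b_l}(w_l)dw_l-D\pi_{b_l}(u)du$, which tends to 0 in $L^2$.\hfill$\Box$

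\medskip
For $u,v\in W^{1,2}(\B,\S^2)$, with the same trace in case (D), we have
\be\label{Jcont}
\sup_{\xi\in X}|\langle J(u)-J(v),\xi\rangle|\le\frac1{4\pi}\|u^*\om-v^*\om\|_{L^1}.
\ee

\begin{Lm}\label{lm-dual}
Let $c\ge0$ be 1-Lipschitz on $\ov\B$ and let $\kappa$ be a finite sum of masses $\pm\delta_x$. Match some of these masses in pairs of opposite signs. Let a pair cost its distance, and let an unmatched mass at $x$ cost $c(x)$. The least total cost is $\sup\{\langle\kappa,\xi\rangle\,;\,\|d\xi\|_\infty\le1,\ |\xi|\le c\}$.
\end{Lm}
\noindent{\bf Proof of Lemma \ref{lm-dual}.} In a pseudometric space, the least cost of a complete matching of points $P_j$ with points $N_j$ is the maximum of $\sum(\xi(P_j)-\xi(N_j))$ over 1-Lipschitz functions $\xi$ \cite[Section IV]{BCL}. Apply this to $\ov\B\cup\{*\}$ with ${\rm dist}(x,*)=c(x)$ and ${\rm dist}(x,y)=\min(|x-y|,c(x)+c(y))$. Balance $\kappa$ by masses at $*$ and normalise $\xi(*)=0$.\hfill$\Box$

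\section{The Mass of a Monopole}

In this section $\la>0$, and constants may depend on $\la$. A map or a form is called {\it conical} about $a$ if it is a pull-back by $x\mapsto(x-a)/|x-a|$.

\subsection{Extension from a Sphere of Small Energy}

\begin{Lm}\label{lm-ext}
There exist $s_0,C>0$ with the following property. Let $R\ge1$ and let $(u,A)$ be smooth on $\ov\B_R$, with $|u|\le1$ and $s:=\int_{\p\B_R}e_1(u,A)\le s_0$. After a smooth change of gauge, $(u,A)$ extends to a locally Lipschitz pair on $\R^3$ with $|u|\le1$. Outside $\B_{R+1}$ the extension equals $(\psi,A(\psi,\eta))$, with $\psi$ and $\eta$ smooth and conical, and
\[
\int_{\R^3\setminus\B_R}e_1\le CRs,\qquad\Big|\deg\psi-\int_{\B_R}q\Big|\le Cs .
\]
\end{Lm}
\noindent{\bf Proof of Lemma \ref{lm-ext}.} A gauge equal to $\exp(-(|x|-R)A(\p_r))$ near $\Sigma:=\p\B_R$ makes $A(\p_r)=0$ on $\Sigma$. Until the last step all fields, derivatives and norms are taken on $\Sigma$.

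{\it Step 1: a unit Higgs field.} Let $v$ be the unique minimizer of $\int_\Sigma|d_Av|^2+|v-u|^2$, and put $\alpha=d_Av$. The map $v$ is smooth, and $|v|\le1$ because $\Pi$ does not increase the functional. Moreover
\[
\|\alpha\|_2^2+\|v-u\|_2^2\le2s,\qquad d_A^*\alpha=u-v,\qquad d_A\alpha=[F_A,v].
\]
Since $\Sigma$ has positive curvature, the Weitzenb\"ock formula gives
\[
\|\nabla_A\alpha\|_2^2\le\|d_A\alpha\|_2^2+\|d_A^*\alpha\|_2^2+C\int_\Sigma|F_A||\alpha|^2\le Cs+C\sqrt s\,\|\alpha\|_4^2 .
\]
On the other hand
\[
\|\alpha\|_4^4=\int_\Sigma v\cdot d_A^*(|\alpha|^2\alpha)\le C\|\alpha\|_4^2\,\|\nabla_A\alpha\|_2 .
\]
Together these give $\|\alpha\|_4^4\le Cs$. The function $f=1-|v|^2$ therefore satisfies
\[
\|f\|_2\le\|1-|u|^2\|_2+2\|u-v\|_2\le Cs^{1/2},\qquad\|df\|_4\le2\|\alpha\|_4\le Cs^{1/4}.
\]
Morrey's inequality on unit geodesic discs holds uniformly in $R\ge1$. It gives $|v|\ge1/2$ if $s_0$ is small. Put $\psi=v/|v|$. Then $|d_A\psi|\le2|\alpha|$ and $|\psi-u|\le|v-u|+f$.

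{\it Step 2: a path to an abelian pair.} Let $W=\frac14[\psi,d_A\psi]$, so that $d_{A-W}\psi=0$. For $t\in[0,1]$ put $(u_t,A_t)=((1-t)u+t\psi,\ A-tW)$. We have
\[
F_{A_t}=F_A-t\,d_AW+t^2\,W\wedge W,\qquad4\,d_AW=[d_A\psi\wedge d_A\psi]+[\psi,[F_A,\psi]] .
\]
Hence
\[
|F_{A_t}|\le C(|F_A|+|\alpha|^2),\qquad|d_{A_t}u_t|+|\p_tA_t|\le|d_Au|+C|\alpha|,
\]
and $(1-|u_t|^2)+|\p_tu_t|\le3|\psi-u|$. All these quantities have squared $L^2(\Sigma)$ norm at most $Cs$.

{\it Step 3: the extension.} On $\p\B_{R+t}$ take the radial pull-back of $(u_{\min(t,1)},A_{\min(t,1)})$, with $A(\p_r)=0$. By Step 2 the shell $\B_{R+1}\setminus\B_R$ has energy at most $Cs$. Outside $\B_{R+1}$ only the curvature contributes, and the energy is $\frac{R^2}{2(R+1)}\|F_{A-W}\|_2^2\le CRs$. The total charge is $\deg\psi$, and $q=0$ outside $\B_{R+1}$. The last estimate thus follows from (\ref{bog}) on the shell.\hfill$\Box$

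\subsection{Inserting Monopoles}

Cutting off a smooth conical pair $(\psi,A(\psi,0))$ near the origin shows that $m_\la(n)<\infty$.

\begin{Lm}\label{lm-model}
Let $\psi$ be the conical extension of a Lipschitz map $\S^2\to\S^2$ of degree $n$, and let $\delta>0$. There is a pair on $\R^3$, locally in $\E$, with $|u|\le1$ and $\int e_1\le m_\la(n)+\delta$, which equals $(\psi,A(\psi,0))$ outside a ball.
\end{Lm}
\noindent{\bf Proof of Lemma \ref{lm-model}.} Let $\delta'>0$ be small. Take a pair of charge $n$ with energy at most $m_\la(n)+\delta'$. We may assume $|u|\le1$: in (\ref{trunc}) both $\beta$ and $d\beta$ are integrable on $\R^3$, so truncation preserves the charge.

Choose $\rho\ge1$ such that the energy outside $\B_\rho$ is below $\delta'$. Apply Lemma \ref{lm-smooth} on $\ov\B_{2\rho}$ with errors below $\delta'$. For some $R\in(\rho,2\rho)$ the smooth pair satisfies $R\int_{\p\B_R}e_1\le4\delta'$. Lemma \ref{lm-ext} gives a pair of energy at most $m_\la(n)+C\delta'$, equal to $(\psi_0,A(\psi_0,\eta_0))$ outside $\B_{R+1}$, with $|\deg\psi_0-n|\le C\delta'$. Hence $\deg\psi_0=n$.

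Consequently there are a Lipschitz map $w$ into $\S^2$ and a smooth form $\eta$ on $\{|x|\ge1\}$, with $(w,\eta)=(\psi_0,\eta_0)$ near $|x|=1$ and $(w,\eta)=(\psi,0)$ for $|x|\ge2$. For $T>R+1$, replace our pair on $\{|x|\ge T\}$ by the pull-back of $(w,A(w,\eta))$ under $x\mapsto x/T$. By (\ref{abel2}) the energy of this region is $O(1/T)$. Take $\delta'$ small, then $T$ large.\hfill$\Box$

\medskip
We shall use this lemma in the following way. Let $v$ be $\S^2$-valued and locally Lipschitz away from a finite set $Z$. Assume that it is conical, of degree $n_a$, on disjoint balls $\B_r(a)$, $a\in Z$. Let $\eta$ be smooth and vanish on these balls. On each $\B_r(a)$ replace $(v,A(v,\eta))$ by the pull-back under $x\mapsto(x-a)/\ep$ of the corresponding pair of Lemma \ref{lm-model}. This changes the pair only within distance $O(\ep)$ of $Z$. The resulting pairs $(u_\ep,A_\ep)$ satisfy $|u_\ep|\le1$ and
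\be\label{insert}
\begin{gathered}
\|u_\ep-v\|_{L^2}+\|A_\ep-A(v,\eta)\|_{L^2}\to0,\qquad q(u_\ep,A_\ep)\rightharpoonup\sum n_a\delta_a,\\
\int e_\ep(u_\ep,A_\ep)\le\sum_{a\in Z}\big(m_\la(n_a)+\delta\big)+\frac\ep8\int_{\{{\rm dist}(\cdot,Z)>r\}}|d\eta-v^*\om|^2 .
\end{gathered}
\ee

\begin{Lm}\label{lm-mass}
The function $m_\la$ is even and subadditive, and $2\pi|n|\le m_\la(n)\le|n|\,m_\la(1)$. Moreover $m_\la(1)<4\pi$ for all $\la$, and $m_\la(1)\to2\pi$ as $\la\to0$.
\end{Lm}
\noindent{\bf Proof of Lemma \ref{lm-mass}.} Clearly $m_\la(0)=0$. Evenness follows from $u\mapsto-u$, and the lower bound from (\ref{bog}). For subadditivity, apply (\ref{insert}) on $\R^3$ with $\eta=0$ to a map with two singular points of given degrees which is conical at infinity. Then rescale to $\ep=1$.

Let $\hat x=x/|x|$ and $r=|x|$. The pair $u=H(r)\hat x$, $A=(1-K(r))A(\hat x,0)$ has energy
\[
2\pi\int_0^\infty r^2H'^2+2H^2K^2+\frac{K'^2}2+\frac{(1-K^2)^2}{4r^2}+\frac\la2r^2(1-H^2)^2\ dr ,
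\]
and it has charge one for the profiles below. The choice $H=1$, $K=e^{-2r^2}$ gives $2\pi\sqrt\pi\,(\frac74-\frac1{\sqrt2})<4\pi$.

For the Prasad-Sommerfield profiles \cite{PS}, $H=\coth2r-\frac1{2r}$ and $K=2r/\sinh2r$, the first four terms give $2\pi$. Cutting off $1-H$ between $T$ and $2T$ changes them by $O(1/T)$, and makes the last term at most $C_T\la$. Let $\la\to0$, then $T\to\infty$.\hfill$\Box$

\subsection{Quantization of the Limiting Charge}

\begin{Prop}\label{pr-quant}
Let $\ep_k\to0$ and $(u_k,A_k)\in\E(\Om)$ with $|u_k|\le1$. Assume that $e_{\ep_k}(u_k,A_k)\rightharpoonup\theta$ and $q(u_k,A_k)\rightharpoonup\nu$ as Radon measures in $\Om$, with $\theta$ finite. Then $\nu$ is a finite sum $\sum n_i\delta_{a_i}$ with $n_i\in\Z$, and $\theta\ge\sum m_\la(n_i)\delta_{a_i}$.
\end{Prop}
\noindent{\bf Proof of Proposition \ref{pr-quant}.} By Lemma \ref{lm-smooth} we may assume that the pairs are smooth on balls exhausting $\Om$. Fix $a\in\Om$ and put $S(\rho)=\liminf_k\int_{\p\B_\rho(a)}e_{\ep_k}$. By Fatou's lemma, almost every $\rho<{\rm dist}(a,\p\Om)$ satisfies $S(\rho)<\infty$ and $\theta(\p\B_\rho(a))=0$. Call such radii good.

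For a good $\rho$, pass to a subsequence realising $S(\rho)$ and dilate by $1/\ep_k$. In Lemma \ref{lm-ext} we then have $R=\rho/\ep_k$, $s\to0$ and $Rs\to\rho S(\rho)$. The integer charges of the extensions differ by $o(1)$ from $\int_{\B_\rho(a)}q(u_k,A_k)$. By (\ref{bog}) this integral tends to $\nu(\B_\rho(a))$. Therefore
\be\label{good}
\nu(\B_\rho(a))\in\Z,\qquad m_\la\big(\nu(\B_\rho(a))\big)\le\theta(\B_\rho(a))+C\rho\,S(\rho).
\ee
Since $\int_r^{2r}S\le\theta(\ov\B_{2r}(a)\setminus\{a\})\to0$ as $r\to0$, there are good radii $\rho\to0$ with $\rho S(\rho)\to0$. Hence $\nu(\{a\})\in\Z$ and $m_\la(\nu(\{a\}))\le\theta(\{a\})$. In particular $\nu$ has finitely many atoms.

Any other point has a neighbourhood $U$ on which the total variation of $\nu$ is less than 1. By (\ref{good}), $\nu(\B_\rho(x))=0$ for every $x$ and almost every $\rho$ with $\B_\rho(x)\Subset U$. So the radial mollifications of $\nu$ vanish on compact subsets of $U$, and $\nu=0$ in $U$.\hfill$\Box$

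\section{The Asymptotic when $\la$ and $\mu$ are Fixed and $\ep\to0$}

\subsection{Compactness and the Lower Bound}

\begin{Lm}\label{lm-low}
Let $\la\ge0$, $\mu>0$, $\ep_k\to0$, and let $(u_k,A_k)\in\cC$ have bounded energy. Along a subsequence $u_k\to u\in W^{1,2}_\phi$ in $L^2$ and $A_k\rightharpoonup A(u,\eta)$ in $L^2$. Moreover, for every $\xi\in X$,
\be\label{calib}
\liminf\Big(\frac12\int_\B|A_k|^2+\pi\int_\B\xi\,q(\Pi u_k,A_k)\Big)\ge\frac18\int_\B\big(|du|^2+|\eta|^2\big)+\pi\langle J(u),\xi\rangle .
\ee
\end{Lm}
\noindent{\bf Proof of Lemma \ref{lm-low}.} We have $d_{A_k}u_k\to0$ in $L^2$ and $|u_k|=1$ on $\p\B$. The Kato and Poincar\'e inequalities give $|u_k|\to1$ in $L^2$. The maps $w_k=\Pi u_k$ satisfy $|dw_k|\le|d_{A_k}u_k|+2|A_k|$. So along a subsequence $w_k\rightharpoonup u\in W^{1,2}_\phi$, $w_k\to u$ almost everywhere, $u_k\to u$ in $L^2$ and $A_k\rightharpoonup A$. In the limit $d_Au=0$, that is $A=A(u,\eta)$.

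We test (\ref{qid}) with $\xi$. In case (D) we do this on $\B_2$, after extending $\xi$ to a compactly supported Lipschitz function, and we use (\ref{abel}) and Stokes' theorem on $\B_2\setminus\B$. Since $d_{A_k}w_k\dw A_k\to0$ in $L^1$, we obtain
\be\label{test}
2\pi\int_\B\xi\,q(w_k,A_k)=\frac12\int_{\p\B}\xi\,\phi^*\om-\int_\B d\xi\wedge w_k\cdot(A_k\wedge A_k)+o(1),
\ee
with no boundary term in case (F). Consider the quadratic forms on $L^2$
\[
Q_k(B):=\int_\B|B|^2-\int_\B d\xi\wedge w_k\cdot(B\wedge B).
\]
They are non negative. Indeed, at a given point choose coordinates in which $d\xi$ is a multiple of $dx_3$, and use $|[B_1,B_2]|\le|B_1|^2+|B_2|^2$. Denoting the associated bilinear forms by the same letter, we get $Q_k(A_k)\ge2Q_k(A_k,A)-Q_k(A)$. The coefficients of $Q_k$ converge boundedly almost everywhere. Hence, by (\ref{abel}),
\[
\liminf Q_k(A_k)\ge\frac14\int_\B\big(|du|^2+|\eta|^2\big)-\frac12\int_\B d\xi\wedge u^*\om .
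\]
Together with (\ref{test}) this is (\ref{calib}).\hfill$\Box$

\medskip
\noindent{\bf Proof of Theorem \ref{th-gam} i).} Take the subsequence of Lemma \ref{lm-low}. After a further extraction, apply Proposition \ref{pr-quant} to $(\Pi u_k,A_k)$, on $\B$ in case (F) and on $\B_2$ in case (D). In the latter case $q=0$ and $e_{\ep_k}=O(\ep_k)$ outside $\B$, and (\ref{test}) with $\xi=1$ shows that the total charge is $\deg\phi$. We obtain $\nu\in\cN$ and (\ref{inf2}).

By (\ref{trunc}), $q(u_k,A_k)$ has the same distributional limit $\nu$. The masses are bounded by (\ref{bog}), so convergence holds against every $\xi\in X$. Finally (\ref{inf1}) follows from (\ref{calib}) by taking the supremum over $\xi$.\hfill$\Box$

\subsection{The Upper Bound}

For a triple $(u,\eta,\nu)$, take as boundary datum the trace of $u$. Let $\F^+(u,\eta,\nu)$ be the infimum of $\limsup_{\ep\to0}CYMH^{\la,\mu}_\ep(u_\ep,A_\ep)$ over the admissible families with $|u_\ep|\le1$ which converge to it. Our convergence is metrizable on sets where $\|A\|_{L^2}$ and the mass of the charge are bounded. Diagonal arguments are therefore allowed, and in particular this infimum is attained.

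\begin{Lm}\label{lm-lsc}
Let $v_l\rightharpoonup u$ in $W^{1,2}(\B,\S^2)$, $\eta_l\to\eta$ in $L^2$, and $\nu_l\rightharpoonup\nu$ in $\cN$ with bounded mass. In case (D) assume that $v_l=u=\phi$ on $\p\B$. In case (F) assume only that
\be\label{tight}
\lim_{t\to0}\ \limsup_{l\to\infty}\int_{\B\setminus\B_{1-t}}|dv_l|^2=0 .
\ee
Then $\F^+(u,\eta,\nu)\le\liminf\F^+(v_l,\eta_l,\nu_l)$.
\end{Lm}
\noindent{\bf Proof of Lemma \ref{lm-lsc}.} We have $A(v_l,\eta_l)\rightharpoonup A(u,\eta)$. A diagonal argument gives $l(\ep)\to\infty$ and pairs $(u_\ep,A_\ep)$ which converge to $(u,\eta,\nu)$, satisfy the required energy bound, and are admissible for the trace of $v_{l(\ep)}$. This settles (D).

In case (F) the traces of $v_l$ converge in $L^2(\p\B)$. By (\ref{tight}) and Lemma \ref{lm-gauge} there are $g_l\to1$ in $W^{1,2}(\B,\S^3)$ with $g_l^{-1}v_lg_l=u$ on $\p\B$. Apply the change of gauge $g_{l(\ep)}$ to $(u_\ep,A_\ep)$. The trace is now that of $u$. The densities $e_\ep$ and $q$ and the limit are unchanged, and $\|A_\ep\|_{L^2}$ changes by $o(1)$.\hfill$\Box$

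\medskip
\noindent{\bf Proof of Theorem \ref{th-gam} ii).} In view of i) it suffices to prove
\be\label{up}
\F^+(u,\eta,\nu)\le\frac18\int_\B\big(|du|^2+|\eta|^2\big)+\pi L(u,\nu)+\mu M_\la(\nu).
\ee

{\it Step 1: $u\in\cR$ is conical near its singular points and $\nu=J(u)$.} By Lemma \ref{lm-lsc} we may assume that $\eta$ is smooth and vanishes near $\p\B$ and near these points. The pairs in (\ref{insert}) are then in $\cC$, and (\ref{up}) follows by letting $\delta\to0$.

{\it Step 2: $u\in\cR$ and $\nu$ is supported in $\B$.} Let $Z$ consist of the singular points of $u$ and the atoms of $\nu$. Apply Lemma \ref{lm-dual} to $\kappa=\nu-J(u)$. In case (F) take $c=1-|x|$, and join each unmatched mass to a nearest boundary point. In case (D) take $c=1$; as $\kappa$ has total mass zero, the unmatched masses can be paired at no extra cost. We obtain finitely many segments $[N_j,P_j]$ with
\[
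\nu-J(u)=\sum_j(\delta_{P_j}-\delta_{N_j})\ \mbox{ in }\B,\qquad\sum_j|P_j-N_j|\le L(u,\nu).
\]
Their ends lie in $Z$ or, in case (F) only, on $\p\B$.

Let $\sigma>0$ be so small that the balls $\ov\B_{2\sigma}(a)$, $a\in Z$, are disjoint and contained in $\B$. Move all ends by less than $\sigma$, sending those on $\p\B$ outside $\ov\B$. For a generic choice the new segments $I_j$ are pairwise disjoint and avoid $Z$. Extend $u$ by $u(x/|x|)$ outside $\B$. Near $I_j$ write $u=\gamma_j\bk\gamma_j^{-1}$ with $\gamma_j$ Lipschitz.

We now insert dipoles. Cutting off a concentrated stereographic projection gives a Lipschitz map $b:\R^2\to\S^2$ of degree $\pm1$, equal to $\bk$ outside the unit disc, with $\int|db|^2\le8\pi+\sigma$. In coordinates $(y,z)\in\R^2\times\R$ with $I_j=\{0\}\times[0,\ell]$ put
\[
w_{j,l}(y,z):=b\Big(\frac{l\,y}{\min(z,\ell-z)}\Big)\ \mbox{ for }0<z<\ell,\qquad w_{j,l}:=\bk\ \mbox{ otherwise}.
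\]
This map is locally Lipschitz away from the ends of $I_j$. Choose the degree of $b$ so that $w_{j,l}$ has degree $+1$ at the end near $P_j$ and $-1$ at the other. Since $|\p_zw_{j,l}|\le l^{-1}|d_yw_{j,l}|$, its energy on each plane $\{z={\rm const}\}$ is at most $(1+l^{-2})(8\pi+\sigma)$.

For large $l$ let $u_l=\gamma_jw_{j,l}\gamma_j^{-1}$ near $I_j$ and $u_l=u$ elsewhere. The modified regions shrink to the segments, and on them $|du_l|\le|dw_{j,l}|+C_\sigma$. So for every compact $K\subset\ov\B$
\be\label{dip}
\limsup_{l\to\infty}\int_K|du_l|^2\le\int_K|du|^2+(8\pi+\sigma)\sum_j\mathcal H^1(I_j\cap K).
\ee
For each $a\in Z$ choose $\rho\in(\sigma,2\sigma)$ with $\int_{\p\B_\rho(a)}|du_l|^2\le\sigma^{-1}\int_{\B_{2\sigma}(a)}|du_l|^2$. On this sphere $u_l$ is Lipschitz and has degree $\nu(\{a\})$. Replace $u_l$ inside by its conical extension, whose energy is at most $2\int_{\B_{2\sigma}(a)}|du_l|^2$.

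The resulting map $v_{\sigma,l}$ on $\B$ is as in Step 1, with $J(v_{\sigma,l})=\nu$. In case (D) its trace is $\phi$. It differs from $u$ on a set of measure $O(\sigma^3)+o_l(1)$, and (\ref{dip}) gives
\[
\limsup_{\sigma\to0}\ \limsup_{l\to\infty}\int_\B|dv_{\sigma,l}|^2\le\int_\B|du|^2+8\pi L(u,\nu).
\]
A line meets $\ov\B\setminus\B_{1-t}$ in length at most $2\sqrt{2t}$. So for small $t$, uniformly in small $\sigma$, (\ref{dip}) also gives
\[
\limsup_{l\to\infty}\int_{\B\setminus\B_{1-t}}|dv_{\sigma,l}|^2\le\int_{\B\setminus\B_{1-t}}|du|^2+C\sqrt t .
\]
A diagonal sequence therefore converges weakly to $u$ and satisfies (\ref{tight}). Step 1 and Lemma \ref{lm-lsc} give (\ref{up}).

{\it Step 3: the general case.} Approximate $u$ by Lemma \ref{lm-dens}, and replace $\nu$ by its image under $x\mapsto tx$ with $t\uparrow1$. Strong convergence implies (\ref{tight}), and the right-hand side of (\ref{up}) converges by (\ref{Jcont}). Step 2 and Lemma \ref{lm-lsc} conclude the proof.\hfill$\Box$

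\medskip
\noindent{\bf Proof of Theorem \ref{th-gam} iii).} The functional $\F^{\la,\mu}$ is finite on the non empty set $W^{1,2}_\phi\times\cN$. By ii), the upper limit of the infima is at most $\inf\F^{\la,\mu}$. Applying i) to almost minimizing sequences gives (\ref{limit}), the minimality of $(u,\nu)$ and $\eta=0$. It also forces equality in (\ref{inf1}) and (\ref{inf2}) along every subsequence. By Proposition \ref{pr-quant}, any weak limit of $e_{\ep_k}(u_k,A_k)$ on $\ov\B$ dominates $\sum m_\la(n_i)\delta_{a_i}$. The two measures have the same mass, so they coincide.\hfill$\Box$

\section{The Dependence on the Coupling Constants}

\subsection{Escape through the Boundary}

\noindent{\bf Proof of Proposition \ref{pr-ex}.} The data are of the type used in \cite{HL1}. For later use we fix an integer $n\ge1$; the proposition is the case $n=1$. Let $\zeta:\S^2\to\S^2$ be smooth with
\[
\zeta(\cos\vartheta\,{\bf i}+\sin\vartheta\,{\bf j})=\cos n\vartheta\,{\bf i}+\sin n\vartheta\,{\bf j}.
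\]
Let $f$ be smooth and non increasing, with $f=\pi/2$ on $[0,1/2]$ and $f=0$ on $[1,\infty)$. The map $y(x)=x_1{\bf i}+x_2{\bf j}+(1-|x|^2)\bk$ vanishes only at the poles $p_\pm=(0,0,\pm1)$, where it is a local diffeomorphism. Define
\[
g_r:=\exp\big(f(|y|/r)\,\zeta(y/|y|)\big),\qquad u_r:=g_r^{-1}\bk\,g_r,\qquad A_r:=g_r^{-1}dg_r .
\]
We have $|dg_r|\le C/|y|$ on $\{|y|<r\}$ and $g_r=1$ elsewhere. Hence $\int_\B|dg_r|^2\le Cr$.

On $\p\B$ write $(x_1,x_2)=\varrho(\cos\vartheta,\sin\vartheta)$. There $\zeta$ anticommutes with $\bk$, so the trace of $u_r$ is
\[
\phi_r=\cos\big(2f(\varrho/r)\big)\,\bk+\sin\big(2f(\varrho/r)\big)\,(\cos n\vartheta\,{\bf j}-\sin n\vartheta\,{\bf i}).
\]
It equals $-\bk$ near the poles, so it is smooth. The form $\phi_r^*\om$ is supported in the two caps $\{\varrho\le r\}$. On the cap around $p_\pm$ it has constant sign and integral $\mp4\pi n$. In particular $\deg\phi_r=0$.

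The pair $(u_r,A_r)$ is gauge equivalent to $(\bk,0)$. It therefore lies in $\E_{\phi_r}$, its density $e_\ep$ vanishes, and
\[
CYMH^{\la,\mu}_\ep(u_r,A_r)=\frac12\int_\B|dg_r|^2\le Cr .
\]
On the other hand let $u\in W^{1,2}_{\phi_r}$. Taking $\xi=-x_3$ and using $|u^*\om|\le\frac12|du|^2$ we get
\be\label{gap}
\frac18\int_\B|du|^2+\pi L_{\phi_r}(u)\ge-\frac14\int_{\p\B}x_3\,\phi_r^*\om\ge2\pi n(1-r^2).
\ee
This proves the proposition.\hfill$\Box$

\begin{Rm}
The map $u_r$ is smooth in the open ball, and yet $L_{\phi_r}(u_r)>0$ for small $r$. The lower bound at the end of \cite[Section 4]{Riv} compares a map which is smooth in the open ball with (\ref{relax}); this is the step that fails. Restricting $\E_\phi$ to pairs smooth on $\ov\B$ does not help. One can replace $g_r$ by $g_r(tx)$ with $t\uparrow1$, and approximate $u_r$ in $W^{1,2}$ by uniformly bounded smooth $\mathfrak{su}(2)$-valued maps with trace $\phi_r$. For fixed $\ep$ the energies converge.\hfill$\Box$
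\end{Rm}

\subsection{Clearing out Monopoles}

\noindent{\bf Proof of Theorem \ref{th-large}.} The bounds on $\mu_*$ follow from Lemma \ref{lm-mass}. In computing $L$ we may assume $|\xi|\le1$. This is automatic in (F), and in (D) we subtract $\xi(0)$. Hence $L(u,0)\le L(u,\nu)+|\nu|$. Since $\pi|\nu|\le\mu_*M_\la(\nu)$, we get
\[
\F^{\la,\mu}(u,0)\le\F^{\la,\mu}(u,\nu)-(\mu-\mu_*)M_\la(\nu),
\]
and i) follows from Theorem \ref{th-gam} iii).

If $\mu<\mu_*$, choose $n\ge1$ with $\mu\,m_\la(n)<\pi n$. Take $\phi_r$ and $u_r$ as above and $\nu=n(\delta_{p_-}-\delta_{p_+})$. Then $\int|du_r|^2\le Cr$, and for every 1-Lipschitz $\xi$
\[
\Big|\frac1{4\pi}\int_{\p\B}\xi\,\phi_r^*\om-\langle\nu,\xi\rangle\Big|\le Cr .
\]
So in (D) we have $\F^{\la,\mu}(u_r,\nu)\le2\mu\,m_\la(n)+Cr$. For small $r$ this is less than the right-hand side of (\ref{gap}), and ii) follows from (\ref{limit}).\hfill$\Box$

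\subsection{The Case of Small $\mu$}

\noindent{\bf Proof of Theorem \ref{th-small}.} We use the following facts about a map $v$ achieving $E_\phi$. It is smooth in $\B$ away from isolated points \cite{SU1}, each of degree $\pm1$ \cite{BCL}. There are finitely many of them when $\phi\in W^{1,2}(\p\B)$ \cite{AL}, and $v$ is $C^1$ near $\p\B$ when $\phi\in C^3$ \cite{SU2}. In both problems it follows that $J(v)$, as a functional on $X$, is the element of $\cN$ with a mass $\pm1$ at each singular point. Writing $N=N_\phi$, we deduce
\be\label{comp}
\min\F^{\la,\mu}\le E_\phi+\mu\,m_\la(1)N .
\ee

We claim that for small $\mu$, uniformly in $\la$, every minimizer of $\F^{\la,\mu}$ is of the form $(u,J(u))$, where $u$ achieves $E_\phi$ and has $N$ singular points. Suppose not, and take minimizers $(u_k,\nu_k)$ which are not of this form, with parameters $\la_k$ and $\mu_k\to0$. By (\ref{comp}),
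\be\label{three}
\Big(\frac18\int_\B|du_k|^2-E_\phi\Big)+\pi L(u_k,\nu_k)+\mu_k\big(M_{\la_k}(\nu_k)-m_{\la_k}(1)N\big)\le0 .
\ee
The first two terms are non negative. By Lemma \ref{lm-mass} they tend to 0, and $|\nu_k|\le2N$. After extraction, $u_k$ converges strongly to a map $v$ achieving $E_\phi$, and the atoms of $\nu_k$ converge. By (\ref{Jcont}), $\nu_k\to J(v)$ in $\mathcal D'(\B)$.

The map $v$ has at least $N$ singular points. Surround them by small disjoint balls whose boundaries contain no limit of atoms. For large $k$ each ball carries a total charge $\pm1$ of $\nu_k$. By subadditivity $M_{\la_k}(\nu_k)\ge m_{\la_k}(1)N$. So all three terms in (\ref{three}) vanish. Then $u_k$ achieves $E_\phi$, $\nu_k=J(u_k)$, and $u_k$ has exactly $N$ singular points. This contradiction proves the claim.

Theorem \ref{th-gam} iii) now gives the value of the limit and the form of $(u,\nu)$. It also gives $\frac12\int|A_k|^2\to\frac18\int|du|^2=\frac12\int|A(u,0)|^2$, so the convergence of $A_k$ is strong.\hfill$\Box$

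\subsection{The Case $\la=0$}

\noindent{\bf Proof of Theorem \ref{th-bps}.} Let $u\in W^{1,2}_\phi$ and $\delta>0$. By Lemma \ref{lm-dens} choose $v\in\cR$ such that the right-hand side of (\ref{Jcont}) is below $\delta$. Apply Lemma \ref{lm-dual} to $J(v)$, with $c=2\mu$ in case (D) and $c=\min(2\mu,1-|x|)$ in case (F). Let $\nu\in\cN$ be the sum of the unmatched masses located where $c=2\mu$. Then $L(v,\nu)+2\mu|\nu|\le L^\mu(v)$, and so $L(u,\nu)+2\mu|\nu|\le L^\mu(u)+2\delta$.

The energy increases with $\la$. So for every $\la>0$, Theorem \ref{th-gam} gives
\[
\limsup_{\ep\to0}\ \inf_\cC CYMH^{0,\mu}_\ep\le\frac18\int_\B|du|^2+\pi L(u,\nu)+\mu\,m_\la(1)|\nu| .
\]
Let $\la\to0$, using Lemma \ref{lm-mass}, and then $\delta\to0$. The upper limit is thus at most $\frac18\int|du|^2+\pi L^\mu(u)$.

Conversely, apply Lemma \ref{lm-low} to an almost minimizing sequence. If $|\xi|\le2\mu$, then $\pi\xi\,q(\Pi u_k,A_k)\le\mu\,e_{\ep_k}(u_k,A_k)$ by (\ref{bog}). By (\ref{calib}) the lower limit of the energies is at least $\frac18\int|du|^2+\pi L^\mu(u)$, where $u$ is now the limiting map. This proves the formula and the existence of the minimum.\hfill$\Box$

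\appendix
\section{Appendix}
\subsection{Changing the Boundary Value of the Higgs Field by a Controlled Gauge}

\begin{Lm}\label{lm-gauge}
Let $u,v\in W^{1,2}(\B,\S^2)$ and $0<t\le1/2$. There exists $g\in W^{1,2}(\B,\S^3)$ with $g^{-1}vg=u$ on $\p\B$ and
\[
\|g-1\|^2_{W^{1,2}(\B)}\le C\,I,\qquad I:=\int_{\B\setminus\B_{1-t}}\big(|du|^2+|dv|^2\big)+\frac1t\int_{\p\B}|u-v|^2,
\]
where $C$ is universal.
\end{Lm}
\noindent{\bf Proof of Lemma \ref{lm-gauge}.} The map $p\mapsto-vpu$ is an orthogonal involution of $\mathbb H$. Its fixed space $\{vp=pu\}$ is the plane $\gamma\,{\rm span}(1,u)$, where $\gamma$ is any unit quaternion with $\gamma^{-1}v\gamma=u$. Let
\[
P(x)p:=\tfrac12\big(p-v(x)\,p\,u(x)\big)
\]
be the orthogonal projection onto this plane. The distance $D(P,p)$ from $p$ to the unit circle of the plane is given by
\[
D(P,p)^2=|p-Pp|^2+(1-|Pp|)^2 .
\]
For $|p|\le1$ it is a Lipschitz function of $(P,p)$, and $D(P,1)\le|u-v|$. We look for $g$ with $D(P,g)=0$ on $\p\B$. Below, $\|\cdot\|$ is the norm of $L^2(\p\B)$.

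{\it Step 1: slices.} Let $M\ge4$, to be fixed later, and let $t_j=M^{-j}t$. Let $P_\infty$ be the trace of $P$. Hardy's inequality along the radii gives
\[
\int_{\B\setminus\B_{1-t}}|dP|^2+\frac{|P(x)-P_\infty(x/|x|)|^2}{(1-|x|)^2}\ \le\ C I .
\]
By Fubini's theorem there are radii $r_j\in(1-t_j,1-t_{j+1})$ such that the maps $P_j(x)=P(r_jx)$ on $\p\B$ satisfy
\be\label{slices}
\sum_{j\ge0}\Big(t_j\|dP_j\|^2+t_j^{-1}\|P_j-P_\infty\|^2\Big)\le CI .
\ee

{\it Step 2: iteration.} We construct $p_j\in W^{1,2}(\p\B,\mathbb H)$ with $|p_j|\le1$, starting from $p_0=1$. For a constant $a\in\mathbb H$ with $|a|\le1/4$ put
\[
z_a:=P_jp_j+(1-|P_jp_j|)\,P_ja,\qquad p^a:=\frac{z_a}{\max(|z_a|,1/M)} .
\]
Then $|z_a|\le1$ and $|p^a-z_a|\le1-|z_a|\le\frac54(1-|P_jp_j|)$. Hence
\be\label{step}
|p^a-p_j|\le3D(P_j,p_j),\qquad|dp^a|\le C\,\frac{|dp_j|+|dP_j|}{\max(|z_a|,1/M)} .
\ee
Let $a$ be uniformly distributed, and denote the average by $\mathbb E$. At points where $|P_jp_j|\ge1/2$ we have $|z_a|\ge3/8$ and $D(P_j,p^a)=0$. At the other points $D(P_j,p_j)\ge1/2$, and the law of $z_a$ has a universally bounded density on the unit disc of the plane. Moreover $D(P_j,p^a)\le1$, and it vanishes unless $|z_a|<1/M$. In both cases
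\[
\mathbb E\,D(P_j,p^a)^2\le\frac C{M^2}D(P_j,p_j)^2,\qquad\mathbb E\,|dp^a|^2\le C\log M\,\big(|dp_j|^2+|dP_j|^2\big),
\]
with $C$ independent of $M$. Integrate over $\p\B$. By Markov's inequality there is an $a$ for which both integrals are at most three times their averages. Set $p_{j+1}=p^a$.

Let $Y_j:=t_j\|dp_j\|^2+t_j^{-1}\|D(P_j,p_j)\|^2$. Using the Lipschitz dependence of $D$ on $P$ we obtain
\[
Y_{j+1}\le C\,\frac{\log M}M\,Y_j+C_M\Big(t_j\|dP_j\|^2+t_j^{-1}\|P_{j+1}-P_j\|^2\Big).
\]
Fix $M$ so that the first coefficient is at most $1/2$. We have $Y_0\le Ct^{-1}(\|u-v\|^2+\|P_0-P_\infty\|^2)$. Summing over $j$ and using (\ref{slices}) gives $\sum_jY_j\le CI$.

{\it Step 3: the gauge.} Define $h=1$ on $\B_{1-t}$ and $h((1-t_j)x)=p_j(x)$ for $x\in\p\B$, and interpolate affinely along the radii. By (\ref{step}),
\[
\int_\B|dh|^2\le C\sum_j\Big(t_j\|dp_j\|^2+t_j^{-1}\|p_{j+1}-p_j\|^2\Big)\le C\sum_jY_j\le CI .
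\]
The trace of $h$ is the $L^2$ limit of the $p_j$. Since $P_j\to P_\infty$ and $D(P_j,p_j)\to0$ in $L^2$, we have $|h|=1$ and $vh=hu$ on $\p\B$. Lemma \ref{lm-proj} gives $g\in W^{1,2}(\B,\S^3)$ with the same trace and $\int|dg|^2\le CI$. Finally $h=1$ on $\B_{1/2}$ and $g-h\in W^{1,2}_0$, so Poincar\'e's inequality gives $\|g-1\|^2_{L^2(\B)}\le CI$.\hfill$\Box$

\end{document}
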